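\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\Rset{\mathbb R}
\def\Zset{\mathbb Z}
\def\var{\mathrm{var}}
\def\cov{\mathrm{cov}}
\def\tr{\mathrm{tr}}
\def\Id{\mathrm{Id}}
\def\tv{d_{\mathrm{TV}}}
\def\ind{\mathbf 1}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Thresholds for Distinguishing Duration-Driven\\ from Linear Long Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding from $n$ observations whether long memory comes from heavy tailed durations or from a linear filter. The duration-driven series is a sum of $M\ge1$ independent Taqqu-Levy or Parke processes with memory parameter $d$. For smooth shocks with zero third moment, we show that the total variation distance between the whole sample and a Gaussian sample with the same autocovariances tends to zero if and only if $M/M_n^*\to\infty$. The threshold $M_n^*$ is $n^{1-2d}$ for $d<1/4$ and $\sqrt{n\log n}$ for $d=1/4$. For $d>1/4$ it is $\sqrt n$ in Parke's model but $n^{2d}$ in the Taqqu-Levy model. For skewed shocks the threshold is $n$. Above the threshold no method can detect the durations. Whenever $M/M_n^*\to0$, and in particular for $M=1$, one explicit test separates both models from fractionally integrated linear processes, Gaussian or not, without knowledge of $d$ or $M$.
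\end{abstract}

\section{Introduction}

The renewal-reward process of Taqqu and Levy (1986) and the error duration process of Parke (1999) obtain long memory from shocks which stay in force for heavy tailed lengths of time. Hsieh, Hurvich and Soulier (2007) named this mechanism \emph{duration-driven long range dependence} (DDLRD). Either process can be given exactly the autocovariances of an ARFIMA$(0,d,0)$ series, so no second order property separates DDLRD from linear long memory. The two explanations are nevertheless very different. In an ARFIMA model every shock fades gradually. Under DDLRD most shocks disappear quickly and a few persist undiminished.

Hsieh, Hurvich and Soulier showed that familiar statistics have stable limits under DDLRD. They left open the problem of telling the two mechanisms apart from data (Comment 3 of their Section 7). This problem is part of a long debate on long memory and regime switching; see Diebold and Inoue (2001). Tests such as those of Berkes \emph{et al.} (2006) and Qu (2011) are designed for short memory series contaminated by breaks or trends, and not for stationary series which share the spectrum of the linear model.

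A full answer must allow for aggregation. The series for which DDLRD is proposed, such as total employment or network traffic, are sums over many sources, and a sum of infinitely many independent sources is Gaussian, hence linear. Davidson and Sibbertsen (2005) made this point and studied the discrimination problem by simulation. For $M$ sources observed up to time $n$, a large literature shows that the partial sums are close to a stable L\'evy motion if $M\ll n^{1-2d}$, and to a fractional Brownian motion if $M\gg n^{1-2d}$. See Mikosch \emph{et al.} (2002), Gaigalas and Kaj (2003), Pipiras, Taqqu and Levy (2004), and Leipus, Pilipauskait\.e and Surgailis (2021). These are weak limit theorems. They describe the coarsest time scale, whereas a statistician sees all $n$ observations.

In this paper we find the level of aggregation at which the durations cease to be visible to any method. For $d<1/4$, and smooth shocks without skewness, the classical condition $M\gg n^{1-2d}$ turns out to imply much more than was known: the sample can be coupled with a Gaussian sample so that all $n$ values \emph{coincide} with probability tending to one. For $d\ge1/4$ this is false, and we find the larger threshold which replaces it. For $d>1/4$ the threshold is not the same in the two models. We also construct a single test which detects DDLRD all the way up to these thresholds, with a size that is controlled uniformly over non-Gaussian linear processes.

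For independent observations, the thresholds $\sqrt n$ and $n$ are the ones suggested by Edgeworth expansions. Carpentier, Duval and Mariucci (2021) prove results of this type for the increments of a L\'evy process, and Bubeck and Ganguly (2018) prove a related high dimensional entropic limit theorem. We know of no earlier threshold in total variation for long memory superpositions. Our proof uses the splitting and integration by parts found in Bally and Caramellino (2016), the cumulant expansion of Barbour (1986) along an interpolation as in Lytova and Pastur (2009), and the chi-square method for mixtures (Ingster and Suslina 2003). What makes the result sharp is that all the constants in these steps can be made free of the dimension, and that the remaining sums can be bounded at their exact order.

The paper is organized as follows. Section 2 describes the linear processes and the distance that we use. Section 3 formulates the duration-driven models. Section 4 gives the total variation thresholds, and Section 5 presents the test. Section 6 contains concluding remarks. The lemmas and the proofs are in the Appendix.

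\section{Linear long memory and total variation}

Let $B$ be the backshift operator. For $K\ge1$, let $\mathcal L_K$ be the class of processes
\[
X_t=m+\sigma(1-B)^{-\delta}\sum_{j\in\Zset}a_j\epsilon_{t-j},\qquad m\in\Rset,\quad\sigma>0,\quad 0\le\delta<1/2,
\]
where the $\epsilon_t$ are i.i.d. with zero mean and unit variance, and
\[
\esp[\epsilon_0^8]\le K,\qquad \sum_j|a_j|\le K,\qquad \inf_x\Big|\sum_ja_je^{ijx}\Big|\ge1/K .
\]
Every stationary invertible ARFIMA process with nonnegative memory parameter and eight finite moments belongs to some $\mathcal L_K$.

The total variation distance between two laws is $\tv(P,Q)=\sup_A|P(A)-Q(A)|$. The smallest possible sum of the two error probabilities of a test of $Q$ against $P$ is $1-\tv(P,Q)$. Also, random vectors with laws $P$ and $Q$ can be constructed so as to differ with probability $\tv(P,Q)$.

\section{Formulation of the Models}

Let $T$ be a positive integer valued duration such that, for some $c_T>0$,
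\begin{equation}\label{eq:tail}
\pr(T\ge k)\sim c_Tk^{-\alpha},\qquad 1<\alpha<2,\qquad \pr(T=1)>0,
\end{equation}
and put $d=1-\alpha/2$. Let $W$ be a shock with
\begin{equation}\label{eq:moments}
\esp[W]=0,\qquad\esp[W^2]=1,\qquad\esp[W^{10}]<\infty .
\end{equation}
These two assumptions hold throughout. A \emph{source} is a process
\[
\xi_t=\sum_{I\in\mathcal I}W_I\ind_{\{t\in I\}},
\]
where $\mathcal I$ is a random family of intervals of $\Zset$, and the $W_I$ are i.i.d. copies of $W$, independent of $\mathcal I$.

\subsection{The Taqqu-Levy Model}

Here $\mathcal I$ is the partition of $\Zset$ produced by a stationary renewal process with interarrival time $T$, and we set $\mu=\esp[T]$. Let $R_s$ be the indicator that an interval starts at $s$, and let $\nu_k=\pr(R_k=1\mid R_0=1)$. For an aperiodic $T$ whose tail is regularly varying with index $-\alpha<-1$, it is known that $\nu_k-1/\mu\sim\mu^{-2}\sum_{j>k}\pr(T>j)$; see Rogozin (1973) and Frenk (1982). Hence, for some $c>0$,
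\begin{equation}\label{eq:renewal}
\cov(R_0,R_k)=\mu^{-1}(\nu_k-1/\mu)\sim ck^{1-\alpha}.
\end{equation}

\subsection{The Parke Model}

Here $\mathcal I$ consists of the intervals $[s,s+T_s)$, $s\in\Zset$, where the $T_s$ are i.i.d. copies of $T$. In this model we set $\mu=1$.

\subsection{Aggregation and the Gaussian counterpart}

In both models, a given interval $I$ of length $l$ belongs to $\mathcal I$ with probability $q_I=\pr(T=l)/\mu$. For distinct intervals, independence or the renewal property gives
\begin{equation}\label{eq:product}
\pr(I_1,\dots,I_r\in\mathcal I)\le\mu^{r-1}q_{I_1}\cdots q_{I_r}.
\end{equation}
The autocovariance of a source is $\gamma(k)=\mu^{-1}\esp[(T-|k|)_+]$. For $k\ge1$ it is of order $k^{2d-1}$, and it is decreasing and convex on the nonnegative integers.

We observe $X_1,\dots,X_n$, where
\begin{equation}\label{eq:model}
X_t=M^{-1/2}\big(\xi^{(1)}_t+\dots+\xi_t^{(M)}\big)
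\end{equation}
and the sources are i.i.d. The number $M$ may depend on $n$. The case $M=1$ is the one studied by Hsieh, Hurvich and Soulier (2007).

The \emph{Gaussian counterpart} of $X$ is the centered Gaussian process with autocovariance $\gamma$. It is a linear long memory process. With the survival probabilities of Parke (1999),
\begin{equation}\label{eq:arfima}
\pr(T>k)=\frac{\Gamma(2-d)\,\Gamma(k+d)}{\Gamma(d)\,\Gamma(k+2-d)},
\end{equation}
it is a Gaussian ARFIMA$(0,d,0)$ process in both models. We write $P_{n,M}$ for the law of $(X_1,\dots,X_n)$, and $Q_n$ for the corresponding law of the counterpart.

\section{Asymptotics for the Total Variation Distance}

Define the threshold $M_n^*$ by the following table.
\[
\begin{array}{|l|ccc|}\hline
 & d<1/4 & d=1/4 & d>1/4\\ \hline
\text{Parke} & n^{1-2d} & \sqrt{n\log n} & \sqrt n\\
\text{Taqqu-Levy} & n^{1-2d} & \sqrt{n\log n} & n^{2d}\\ \hline
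\end{array}
\]
If $W$ is discrete, then $\tv(P_{n,M},Q_n)=1$ for a trivial reason. In this section we therefore assume that
\begin{equation}\label{eq:doeblin}
\pr(W\in dx)\ge c\,dx\ \text{ on some interval, for some } c>0 .
\end{equation}

\begin{theo}\label{theo:upper}
Assume \eqref{eq:doeblin}. There is a constant $C$, depending only on the laws of $T$ and $W$, such that for all $n\ge2$ and $M\ge1$,
\[
\tv(P_{n,M},Q_n)\le C\left(\frac{M_n^*}{M}+\big|\esp[W^3]\big|\sqrt{\frac nM}\right).
\]
\end{theo}

The next result shows that this bound gives the right threshold in every case.

\begin{theo}\label{theo:sharp}
Assume \eqref{eq:doeblin}. Let $M_n^\dagger=M_n^*$ if $\esp[W^3]=0$, and $M_n^\dagger=n$ otherwise. Then, as $n\to\infty$,
\[
\tv(P_{n,M},Q_n)\to0\quad\text{if and only if}\quad M/M_n^\dagger\to\infty .
\]
If $M/M_n^\dagger\to0$, then $\tv(P_{n,M},Q_n)\to1$.
\end{theo}

\begin{rem}
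Above the threshold, every limit distribution established for a statistic of the Gaussian counterpart holds for the DDLRD series as well. For instance, under \eqref{eq:arfima}, the untrimmed log periodogram estimator has the normal limit of Hurvich, Deo and Brodsky (1998), under their bandwidth conditions.
\end{rem}

\begin{rem}\label{rem:three}
Each power of $n$ in the table corresponds to a different trace left by the durations. Sums over $l$ consecutive observations have excess kurtosis of order $l^{1-2d}/M$, and a kurtosis at this scale can be estimated with an error of order $\sqrt{l/n}$. The ratio is largest at the coarsest scale if $d<1/4$, which gives $n^{1-2d}$. It is largest at the finest scale if $d>1/4$, which gives $\sqrt n$. If $d=1/4$, all scales contribute equally. Finally, a Taqqu-Levy source is frozen during a long regime, while a Parke source keeps receiving shocks. The increments of the Taqqu-Levy aggregate thus have long memory in volatility, and this remains visible up to $M\asymp n^{2d}$.
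\end{rem}

\section{Asymptotics for a Test of Linearity}

Let $l$ range over the powers of two with $1\le l\le n/2$, and put $k_l=\lfloor n/2l\rfloor$. Define the Haar coefficients and their sample excess kurtosis by
\[
U_{l,i}=\sum_{t=2l(i-1)+1}^{2l(i-1)+l}(X_t-X_{t+l}),\quad 1\le i\le k_l,
\qquad
\hat\kappa_l=\frac{k_l\sum_iU_{l,i}^4}{\big(\sum_iU_{l,i}^2\big)^2}-3,
\]
with the convention $0/0=0$. For a linear process, the excess kurtosis decays like $1/l$. Under DDLRD it grows with $l$. Put $\tau_l=\min(l,n/l)^{1/4}(l/n)^{1/2}$. Let $e_i=1$ for the first $\lfloor n/4\rfloor$ indices, $e_i=-1$ for the next $\lfloor n/4\rfloor$, and $e_i=0$ otherwise. The test statistic $S_n$ is the largest of
\[
S_n^{(1)}=\max_l\frac{\hat\kappa_l}{|\hat\kappa_1|/l+\tau_l},\qquad
S_n^{(2)}=\frac{\sum_{l\le n^{1/6}}l^{-1/2}\hat\kappa_l}{|\hat\kappa_1|+\sqrt{(\log n)/n}},\qquad
S_n^{(3)}=\frac{\sqrt n\,\big|\sum_ie_iU_{1,i}^2\big|}{\sum_iU_{1,i}^2}.
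\]
It is invariant under changes of location and scale, and involves no unknown parameter. Condition \eqref{eq:doeblin} is not needed in this section.

\begin{theo}\label{theo:test}
\emph{(i)} For every $K$,
\[
\lim_{z\to\infty}\ \limsup_{n\to\infty}\ \sup_{X\in\mathcal L_K}\pr(S_n>z)=0 .
\]
Under the Gaussian counterpart, $S_n=O_P(1)$ as well.

\emph{(ii)} Let $X$ be given by \eqref{eq:model}, in either model. If $1\le z_n=o(\log n)$ and $Mz_n^4=o(M_n^*)$, then $\pr(S_n>z_n)\to1$. In particular, $S_n\to\infty$ in probability whenever $M=o(M_n^*)$.
\end{theo}

\begin{rem}
Consider the rule which rejects linearity when $S_n>\log\log n$. Its size tends to zero uniformly on every $\mathcal L_K$. Its power tends to one against the original Taqqu-Levy and Parke processes, for all $d\in(0,1/2)$, and against all aggregates with $M=o(M_n^*/(\log\log n)^4)$.
\end{rem}

\begin{rem}
With a large fixed critical value, the test has an arbitrarily small asymptotic size on $\mathcal L_K$, and is consistent whenever $M=o(M_n^*)$. This rate is optimal. Indeed, under \eqref{eq:arfima} the Gaussian counterpart belongs to $\mathcal L_K$ for $K\ge105$. If moreover \eqref{eq:doeblin} holds, $\esp[W^3]=0$ and $M/M_n^*\to\infty$, then the power of every test is at most its size plus $o(1)$, even if all the parameters are known.
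\end{rem}

\section{Concluding remarks; topics for future research}

\begin{enumerate}
\item For $d\ge1/4$ there is a range $n^{1-2d}\ll M\ll M_n^*$ in which the classical fast growth condition holds, and yet the Gaussian model is rejected with probability tending to one. A fractional Brownian limit for the partial sums therefore does not by itself justify treating the sample as Gaussian.

\item We have not identified the limit of the distance when $M/M_n^\dagger$ tends to a positive constant. Nor have we calibrated the test to an exact size, or studied it in finite samples.

\item For skewed shocks and $M_n^*\ll M\ll n$, Theorem \ref{theo:sharp} separates DDLRD from its Gaussian counterpart. We have not shown that it can be separated from all of $\mathcal L_K$ in this range.

\item It would be of interest to allow a slowly varying factor in \eqref{eq:tail}, and to treat integer valued traffic models by comparing them with rounded Gaussian series.
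\end{enumerate}

\begin{center}{\bf APPENDIX}\end{center}
\appendix

\section{Lemmas}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of vectors, matrices and tensors, and $\|\cdot\|$ for the operator norm. The order of nonnegative definite operators is written $\preceq$. Recall that $0\preceq A\preceq A'$ implies $|A|\le|A'|$. For a centered random matrix $D$, the tensor $\esp[D\otimes D]$ is also viewed as the covariance operator of $D$. The letters $c$ and $C$ denote positive constants which do not depend on $n$ or $M$. A \emph{test function} is a function $h\in C_c^\infty(\Rset^n)$ with $|h|\le1$. Then $2\tv(P,Q)$ is the supremum of $|\int h\,d(P-Q)|$ over test functions.

The first three lemmas are Gaussian approximation bounds whose constants do not depend on the dimension.

\begin{lem}\label{lem:smooth}
Let $p$ be the standard normal density, or a density proportional to $\{(x-a)(b-x)\}_+^{12}$. Let the $\eta_k$ be i.i.d. with density $p$, and let finitely many vectors $u_k\in\Rset^n$ satisfy $\sum_ku_ku_k^\top\succeq c_0\Id$. If $h$ is a test function and $g(x)=\esp[h(x+\sum_k\eta_ku_k)]$, then $\sup_x|\nabla^jg(x)|\le C$ for $1\le j\le6$, where $C$ depends only on $p$ and $c_0$.
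\end{lem}

\begin{proof}
Let $U$ be the matrix with columns $u_k$, and put $G(y)=g(x+Uy)$. Since $\nabla^jG(0)=(U^\top)^{\otimes j}\nabla^jg(x)$, we have $|\nabla^jG(0)|\ge c_0^{j/2}|\nabla^jg(x)|$. Put $\ell_m=p^{(m)}/p$. For $1\le m\le6$, the variable $\ell_m(\eta_k)$ has zero mean and finite variance. For $k_1<\dots<k_r$ and positive integers with $m_1+\dots+m_r=j$,
\[
\partial_{k_1}^{m_1}\cdots\partial_{k_r}^{m_r}G(0)=(-1)^j\,\esp\big[h(x+U\eta)\,\ell_{m_1}(\eta_{k_1})\cdots\ell_{m_r}(\eta_{k_r})\big].
\]
Fix $(m_1,\dots,m_r)$. The products $\ell_{m_1}(\eta_{k_1})\cdots\ell_{m_r}(\eta_{k_r})$ attached to different sets $\{k_1,\dots,k_r\}$ are orthogonal and have the same norm. By Bessel's inequality, the squares of these derivatives have a bounded sum. There are $2^{j-1}$ choices of $(m_1,\dots,m_r)$, and each derivative appears at most $j!$ times in $\nabla^jG(0)$.
\end{proof}

\begin{lem}\label{lem:replace}
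Let the $W_k$ be i.i.d. copies of $W$, and let the $Z_k$ be i.i.d. standard normal. If $g$ is smooth and $\sup_x|\nabla^jg(x)|\le1$ for $1\le j\le6$, then for any finite family of vectors $u_k$,
\begin{multline*}
\Big|\esp g\Big(\sum_kW_ku_k\Big)-\esp g\Big(\sum_kZ_ku_k\Big)\Big|\\
\le C\Big\{\big|\esp[W^3]\big|\,\Big|\sum_ku_k^{\otimes3}\Big|+\Big|\sum_ku_k^{\otimes4}\Big|+\Big|\sum_ku_k^{\otimes5}\Big|+\sum_k|u_k|^6\Big\}.
\end{multline*}
\end{lem}

\begin{proof}
Let $c_j$ be the cumulants of $W$. If $\phi$ has five bounded continuous derivatives, then
\[
\Big|\esp[W\phi(W)]-\sum_{j=1}^4\frac{c_{j+1}}{j!}\esp[\phi^{(j)}(W)]\Big|\le C\,\esp[W^6]\sup|\phi^{(5)}|;
\]
see Barbour (1986), or Lytova and Pastur (2009, Proposition 3.1). Take the two sequences independent and put $Y_t=\sum_k(\sqrt t\,W_k+\sqrt{1-t}\,Z_k)u_k$. Differentiate $\esp g(Y_t)$ for $0<t<1$. Apply the expansion to each $W_k$, and Gaussian integration by parts to each $Z_k$. The second order terms cancel, and we obtain
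\[
\frac{d}{dt}\esp g(Y_t)=\sum_{j=3}^5\frac{c_jt^{j/2-1}}{2(j-1)!}\Big\langle\sum_ku_k^{\otimes j},\esp\nabla^jg(Y_t)\Big\rangle+O\Big(\sum_k|u_k|^6\Big).
\]
Use the Cauchy-Schwarz inequality and integrate over $t$.
\end{proof}

For a random matrix $A\succeq0$, let $\mathcal N(A)$ denote the law of a vector which, given $A$, is centered Gaussian with covariance $A$.

\begin{lem}\label{lem:mixture}
Let $\Gamma\succeq c_0\Id$ be nonrandom. The constants below depend only on $c_0$.

\emph{(a)} Let $A_k\succeq0$ be independent with $\sum_k\esp|A_k|<\infty$, and put $D_k=A_k-\esp A_k$. Then
\[
\tv\Big(\mathcal N\big(\Gamma+\textstyle\sum_kA_k\big),\,\mathcal N\big(\Gamma+\sum_k\esp A_k\big)\Big)\le C\Big\{\big|\sum_k\esp[D_k\otimes D_k]\big|+\sum_k\esp|D_k|^3\Big\}.
\]

\emph{(b)} If $D$ is a centered symmetric random matrix with $|D|\le c_0/2$, then
\[
\tv\big(\mathcal N(\Gamma+D),\mathcal N(\Gamma)\big)\le C\big\{|\esp[D\otimes D]|+|\esp[D^2]|\big\}.
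\]
\end{lem}

\begin{proof}
(a) For a test function $h$ and a matrix $F\succeq0$, put $\Phi(F)=\int h\,d\mathcal N(\Gamma+F)$. By the heat equation, the $j$th derivative of $\Phi$ is the tensor $2^{-j}\int\nabla^{2j}h\,d\mathcal N(\Gamma+F)$. By Lemma \ref{lem:smooth}, its Euclidean norm is at most $C$ for $j\le3$.

Put $F_t=\sum_k(\esp A_k+tD_k)$ and $F_{t,k}=F_t-tD_k$. Both are nonnegative definite for $0\le t\le1$, and $F_{t,k}$ is independent of $D_k$. Taylor's formula at $F_{t,k}$ gives
\[
\esp\langle\Phi'(F_t),D_k\rangle=t\big\langle\esp\Phi''(F_{t,k}),\esp[D_k\otimes D_k]\big\rangle+O(\esp|D_k|^3).
\]
Replacing $F_{t,k}$ by $F_t$ on the right costs $O(\esp|D_k|\,\esp|D_k|^2)=O(\esp|D_k|^3)$. The sum over $k$ of the left side is the derivative of $\esp\Phi(F_t)$, and (a) follows.

(b) Let $G=\Gamma^{-1/2}D\Gamma^{-1/2}$, so that $|G|\le1/2$, and let $G'$ be an independent copy. A Gaussian integral, which is standard in covariance estimation (e.g. Cai and Zhou 2012), shows that the chi-square divergence of $\mathcal N(\Id+G)$ from $\mathcal N(\Id)$ is
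\[
\chi^2=\esp\big[\det(\Id-GG')^{-1/2}\big]-1 .
\]
Since $|GG'|\le1/4$, the series for the logarithm shows that $-\frac12\log\det(\Id-GG')$ differs from $\frac12\langle G,G'\rangle$ by at most $|GG'|^2$. Now use $\esp\langle G,G'\rangle=0$ and the bound $e^x\le1+x+x^2$ for $|x|\le1$. This gives
\[
\chi^2\le C\,\esp\big[\langle G,G'\rangle^2+|GG'|^2\big]=C\big\{|\esp[G\otimes G]|^2+|\esp[G^2]|^2\big\}.
\]
Finally, $|\esp[G\otimes G]|\le c_0^{-2}|\esp[D\otimes D]|$, $G^2\preceq c_0^{-1}\Gamma^{-1/2}D^2\Gamma^{-1/2}$, and $4\tv^2\le\chi^2$.
\end{proof}

The next two lemmas describe the intervals after whitening. Let $\Sigma$ be the covariance matrix of $Q_n$. For an interval $I$, let $\ind_I\in\Rset^n$ be the indicator of $I\cap[1,n]$, and put
\[
v_I=\Sigma^{-1/2}\ind_I,\qquad V_I=v_Iv_I^\top,\qquad \rho_I=\#(I\cap[1,n])^{\alpha-1}.
\]
Since $\Sigma=\sum_Iq_I\ind_I\ind_I^\top$, we have
\begin{equation}\label{eq:isotropy}
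\sum_Iq_IV_I=\Id .
\end{equation}
We also put $\mathcal R=\sum_Iq_I\rho_IV_I$ and $\mathcal K=\sum_Iq_IV_I\otimes V_I$.

\begin{lem}\label{lem:intervals}
\emph{(a)} If $\mathcal C$ is a family of disjoint intervals and $A=\sum_{I\in\mathcal C}V_I$, then
\[
A^2\preceq C\sum_{I\in\mathcal C}\rho_IV_I,\qquad \tr(A^j)\le C\sum_{I\in\mathcal C}\rho_I^j\quad(j=1,2,4).
\]
In particular, $|v_I|^2\le C\rho_I\le CM_n^*$.

\emph{(b)} We have
\begin{gather*}
\sum_Iq_I\rho_I^2+\sum_{I,J}q_Iq_J|\langle v_I,v_J\rangle|^3\le Cn,\\
\sum_Iq_I\rho_I^3+\sum_{I,J}q_Iq_J\langle v_I,v_J\rangle^4+|\mathcal K|^2+|\mathcal R|^2\le C(M_n^*)^2 .
\end{gather*}
\end{lem}

\begin{proof}
(a) The spectral density of a source is
\[
f(x)=\frac{\esp[\sin^2(Tx/2)]}{2\pi\mu\sin^2(x/2)} .
\]
The event $\{T=1\}$ shows that $f\ge c$, so $\Sigma$ is invertible. Using also the event $\{1\le T|x|\le2\}$ for small $x$, we get $f(x)\ge c|x|^{\alpha-2}$ on $[-\pi,\pi]$. Extend $y\in\Rset^n$ by zero, and let $\hat y$ be its Fourier transform. By the Cauchy-Schwarz inequality,
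\[
y^\top\Sigma^{-1}y=\sup_w\frac{\langle y,w\rangle^2}{w^\top\Sigma w}\le\frac1{4\pi^2}\int_{-\pi}^\pi\frac{|\hat y(x)|^2}{f(x)}\,dx .
\]
Moreover $|x|^{2-\alpha}\le C\sum_{k\ge1}k^{\alpha-3}|1-e^{ikx}|^2$, as is seen by keeping the terms $k\le\pi/|x|$. Parseval's identity now gives
\[
y^\top\Sigma^{-1}y\le C\sum_{s\ne t}(y_s-y_t)^2|s-t|^{\alpha-3}.
\]
We may assume that the intervals of $\mathcal C$ are nonempty subsets of $[1,n]$. Take $y=\sum_{I\in\mathcal C}c_I\ind_I$. Pairs $s,t$ in the same interval contribute nothing. For the other pairs use $(y_s-y_t)^2\le2y_s^2+2y_t^2$. Since
\[
\sum_{s\in I,\,t\notin I}|s-t|^{\alpha-3}=2\sum_{k\ge1}\min(k,\#I)\,k^{\alpha-3}\le C\rho_I,
\]
we obtain $|\sum c_Iv_I|^2\le C\sum c_I^2\rho_I$. Thus the matrix $L$ with columns $\rho_I^{-1/2}v_I$ satisfies $\|L\|\le C$. Since $A=L\,\mathrm{diag}(\rho_I)L^\top$, both bounds follow. Also $\rho_I\le n^{1-2d}\le CM_n^*$.

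(b) Fewer than $n+l$ intervals of length $l$ meet $[1,n]$. Hence
\[
\sum_Iq_I\rho_I^j\le\esp\big[(n+T)\min(T,n)^{j(\alpha-1)}\big]\le Cn\sum_{k=1}^nk^{j(\alpha-1)-1-\alpha}.
\]
This is $O(n)$ for $j=2$. For $j=3$ it is $Cn\sum_{k\le n}k^{-4d}\le C(M_n^*)^2$. By symmetry and \eqref{eq:isotropy}, for $j=1,2$,
\[
\sum_{I,J}q_Iq_J(\rho_I\rho_J)^{j/2}\langle v_I,v_J\rangle^2\le\sum_Iq_I\rho_I^j\sum_Jq_J\langle v_I,v_J\rangle^2=\sum_Iq_I\rho_I^j|v_I|^2\le C\sum_Iq_I\rho_I^{j+1}.
\]
For $j=2$ the left side is $|\mathcal R|^2$. The remaining bounds follow from $|\langle v_I,v_J\rangle|\le C(\rho_I\rho_J)^{1/2}$ and $|\mathcal K|^2=\sum q_Iq_J\langle v_I,v_J\rangle^4$.
\end{proof}

\begin{lem}\label{lem:renewal}
For one Taqqu-Levy source, let $A=\sum_{I\in\mathcal I}V_I$ and $D=A-\Id$. Then $|D|\le CM_n^*$ almost surely, and $|\esp[D^2]|+|\esp[D\otimes D]|\le CM_n^*$.
\end{lem}

\begin{proof}
The intervals are disjoint and their lengths within $[1,n]$ add up to $n$. Lemma \ref{lem:intervals} therefore gives $|A|^2\le C\max(n,n^{2\alpha-2})\le C(M_n^*)^2$. Also $|\Id|^2=n\le C(M_n^*)^2$, and $\esp[D^2]\preceq\esp[A^2]\preceq C\mathcal R$.

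It remains to bound the covariance operator. Let $I_0$ be the interval containing $0$. Attach to each $s\ge1$ an independent duration $T_s$, which is used only if $R_s=1$, and put $\bar V_s=\esp[V_{[s,s+T)}]$. Then
\[
A=V_{I_0}+\sum_{s=1}^nR_s\big(V_{[s,s+T_s)}-\bar V_s\big)+\sum_{s=1}^nR_s\bar V_s .
\]
The covariance operator of the first term is $\preceq\mathcal K$. So is that of the second term, which is a sum of martingale differences. That of the third is $\Theta\Sigma_R\Theta^*$, where $\Sigma_R$ is the covariance matrix of $(R_1,\dots,R_n)$ and $\Theta y=\sum_sy_s\bar V_s$.

The matrix $\Theta^*\Theta$ has nonnegative entries $\langle\bar V_s,\bar V_t\rangle$. By \eqref{eq:isotropy}, $\sum_{t\in\Zset}\bar V_t=\mu\Id$. Its row sums are thus at most $\mu\,\tr(\bar V_s)\le C\esp[T^{\alpha-1}]$, and so $\|\Theta\|\le C$. By \eqref{eq:renewal},
\[
|\Sigma_R|^2\le Cn\sum_{k=1}^nk^{4d-2}\le C(M_n^*)^2 .
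\]
Since $\esp[D\otimes D]\preceq6\mathcal K+3\Theta\Sigma_R\Theta^*$, the lemma follows.
\end{proof}

The last two lemmas concern the Haar coefficients. Let $\tilde U_{l,i}$ be $U_{l,i}$ divided by its standard deviation, and let $\kappa_l=\esp[\tilde U_{l,i}^4]-3$. Let $H_2(x)=x^2-1$, $H_3(x)=x^3-3x$ and $H_4(x)=x^4-6x^2+3$, and put $\bar H_{m,l}=k_l^{-1}\sum_iH_m(\tilde U_{l,i})$. Then $\esp\bar H_{2,l}=0$, $\esp\bar H_{4,l}=\kappa_l$, and $\hat\kappa_l=(\bar H_{4,l}-3\bar H_{2,l}^2)/(1+\bar H_{2,l})^2$. Therefore
\begin{equation}\label{eq:student}
|\hat\kappa_l-\bar H_{4,l}|\le C|\bar H_{2,l}|\big(|\bar H_{4,l}|+|\bar H_{2,l}|\big)\qquad\text{if }|\bar H_{2,l}|\le1/2 .
\end{equation}
For $l'\le l$, define
\[
\mathcal V_m(l,l')=\frac1{k_lk_{l'}}\sum_{i,i'}\big|\cov\big(H_m(\tilde U_{l,i}),H_m(\tilde U_{l',i'})\big)\big| .
\]

We use the following diagram formula. Let $U$ and $U'$ be centered with unit variance, and form two rows, one with $m$ copies of $U$ and one with $m$ copies of $U'$. Call a block of a partition \emph{crossing} if it meets both rows. Then $\cov(H_m(U),H_m(U'))$ is the sum of the products of the joint cumulants of the blocks, over all partitions which have no singleton, no pair within a row, and at least one crossing block. This follows by expanding $\esp\exp(sU-s^2/2+tU'-t^2/2)$ as a formal power series.

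\begin{lem}\label{lem:alternative}
Let $X$ be given by \eqref{eq:model}. Put $\lambda_l=Ml^{1-\alpha}$ and $\varepsilon=(\alpha-1)/5$. Then $|\kappa_l|\le C/\lambda_l$ for all $l$, and $\kappa_l\ge c/\lambda_l$ for all $l\ge l_0$, where $l_0$ is a fixed power of two. For $m=2,4$ and $l'\le l$,
\[
\mathcal V_m(l,l')\le C(1+\lambda_l^{-1})^2\big\{l'/n+\lambda_l^{-m/2}(l/n)^\varepsilon\big\}.
\]
\end{lem}

\begin{proof}
\emph{Moments.} A Haar coefficient of one source is $\zeta=\sum_{I\in\mathcal I}W_Iw(I)$, where $|w(I)|\le\min(\#I,l)$. Moreover $w(I)=0$ unless $I$ has an endpoint in the window of length $2l$. Hence, for even $s\ge2$,
\[
\sum_Iq_Iw(I)^s\le Cl\,\esp[\min(T,l)^s]\le Cl^{s+1-\alpha}.
\]
The intervals of length at least $l$ which start at one of the first $\lceil l/2\rceil$ points of the second half of the window have $|w(I)|\ge l/2$. They give a lower bound of the same order. Thus $\esp[\zeta^2]\asymp l^{3-\alpha}$ and $\esp[\zeta^4]\ge cl^{5-\alpha}$.

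Conditionally on $\mathcal I$, the tenth moment of $\zeta$ is at most $C(\sum_{I\in\mathcal I}w(I)^2)^5$. Expanding this power and using \eqref{eq:product}, we get $\esp[\zeta^{10}]\le Cl^{11-\alpha}$. Let $\tilde\zeta$ be $\zeta$ standardized, and put $\psi=l^{1-\alpha}$. H\"older's inequality gives
\begin{equation}\label{eq:zeta}
\esp|\tilde\zeta|^s\le C\psi^{1-s/2},\qquad2\le s\le10 .
\end{equation}
Since $\kappa_l=M^{-1}(\esp[\tilde\zeta^4]-3)$ and $\esp[\tilde\zeta^4]\asymp1/\psi$, the bounds on $\kappa_l$ follow. Note that \eqref{eq:zeta} also holds, with the same $\psi$, for a coefficient $\tilde\zeta'$ at a scale $l'\le l$.

\emph{Correlations.} Let $r_{i,i'}=\cov(\tilde U_{l,i},\tilde U_{l',i'})$ and $G(t)=\cov(U_{l,i},X_t)$. The windows at scale $l'$ are disjoint, so
\[
\sum_{i'}|\cov(U_{l,i},U_{l',i'})|\le l'\sum_{t\in\Zset}|G(t+1)-G(t)|=l'\sum_{t\in\Zset}|\gamma(t+l)-2\gamma(t)+\gamma(t-l)| .
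\]
The terms with $|t|\le2l$ add up to $O(l^{2-\alpha})$. The other second differences are nonnegative by convexity, and they telescope to $O(l^{2-\alpha})$. Dividing by the standard deviations, we obtain
\begin{equation}\label{eq:rowsum}
\sum_{i'}|r_{i,i'}|\le C(l'/l)^{(\alpha-1)/2}\le C .
\end{equation}

\emph{Mixing.} The strong mixing coefficient of a source at lag $k$ is $O(k^{1-\alpha})$. In Parke's model, removing the shocks born at times $s\le0$ makes the future independent of the past, and it changes $(\xi_t)_{t\ge k}$ with probability at most $\gamma(k)$. In the Taqqu-Levy model, let $s_1$ be the first positive renewal epoch, and let $a$ be the age of the interval containing $k$. Given the past and $s_1\le k$, the law of $(a,(\xi_t)_{t\ge k})$ has density $\mu\nu_{k-s_1-a}$ with respect to its stationary law, where $\nu_j$ is taken to be $0$ for $j<0$. Both $s_1$ and $a$ exceed $k/3$ with probability $O(k^{1-\alpha})$. If neither does, the density is $1+O(k^{1-\alpha})$ by \eqref{eq:renewal}. This proves the claim.

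\emph{Cumulants.} Let $g$ be the larger of $1$ and the distance between the two windows divided by $l$. Recall Davydov's inequality (Hall and Heyde 1980, Corollary A.2): if the mixing coefficient between $Y$ and $Y'$ is $\mathfrak a$, and $1/p+1/q<1$, then $|\cov(Y,Y')|\le8\mathfrak a^{1-1/p-1/q}\|Y\|_{L^p}\|Y'\|_{L^q}$. For $a,b\ge1$ with $s=a+b\le8$, take $p=10/a$ and $q=10/b$. By \eqref{eq:zeta},
\[
|\cov(\tilde\zeta^a,\tilde\zeta'^{\,b})|\le C\psi^{1-s/2}g^{-\varepsilon}.
\]
(When $g=1$, use H\"older's inequality instead.) A crossing cumulant vanishes under independence. It is therefore a linear combination of products in which one factor is such a covariance and the others are moments. A moment of order $s'$ is at most $C\psi^{-s'/2}$. Passing from one source to $X$ multiplies a cumulant of order $s$ by $M^{1-s/2}$. Hence each joint cumulant of order $2\le s\le8$ of $\tilde U_{l,i}$ and $\tilde U_{l',i'}$ is $O(\lambda_l^{1-s/2})$, and each crossing one is $O(\lambda_l^{1-s/2}g^{-\varepsilon})$.

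We now apply the diagram formula. A partition containing a pair contributes at most $C|r_{i,i'}|(1+\lambda_l^{-1})^2$. A partition with no pair has one block if $m=2$, and at most two blocks if $m=4$. It contributes at most $C(1+\lambda_l^{-1})\lambda_l^{-m/2}g^{-\varepsilon}$. The average of $g^{-\varepsilon}$ over $i'$ is $O((l/n)^\varepsilon)$. By \eqref{eq:rowsum}, that of $|r_{i,i'}|$ is $O(l'/n)$.
\end{proof}

\begin{lem}\label{lem:null}
Uniformly over $X\in\mathcal L_K$, and also for the Gaussian counterpart,
\[
|\kappa_1|\le C,\qquad|\kappa_l|\le C|\kappa_1|/l,\qquad\mathcal V_m(l,l')\le Cl'/n\quad(m=2,4,\ \ l'\le l).
\]
\end{lem}

\begin{proof}
For the Gaussian counterpart, $\kappa_l=0$ and the covariances are $m!\,r_{i,i'}^m$, so \eqref{eq:rowsum} applies.

Let $X\in\mathcal L_K$. The coefficients of $(1-B)^{-1-\delta}$ are of exact order $(1+j)^\delta$, and their second differences are $O((1+j)^{\delta-2})$, uniformly in $\delta$. Hence the coefficients $g_j$, $j\ge0$, of $(1-B^l)^2(1-B)^{-1-\delta}$ satisfy
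\[
|g_j|\le Cl^\delta(1+j/l)^{-3/2},\qquad\sum_{j<l}g_j^2\ge cl^{1+2\delta}.
\]
We have $\tilde U_{l,i}=\sum_jb_l(2li-j)\epsilon_j$, where $b_l$ is the convolution $-g*a$ normalized in $\ell^2$. The conditions on $(a_j)$ give
\begin{equation}\label{eq:filter}
\sum_j|b_l(j)|\le Cl^{1/2},\qquad\sup_j\sum_{i\in\Zset}|b_l(2li-j)|\le Cl^{-1/2}.
\end{equation}
Now $\kappa_l=(\esp[\epsilon_0^4]-3)\sum_jb_l(j)^4$. By \eqref{eq:filter}, $\sum b_l^4\le C/l$. By H\"older's inequality, $\sum b_1^4\ge(\sum|b_1|)^{-2}\ge c$. This proves the bounds on $\kappa_l$.

Put $\varrho_{i,i'}=\sum_j|b_l(2li-j)\,b_{l'}(2l'i'-j)|$. By \eqref{eq:filter},
\[
\varrho_{i,i'}\le C(l'/l)^{1/2},\qquad\sum_{i'}\varrho_{i,i'}\le C(l/l')^{1/2}.
\]
All cumulants of order at most eight are bounded, and the crossing ones are $O(\varrho_{i,i'})$. A partition with at least two crossing blocks contributes $O(\varrho_{i,i'}^2)$. Suppose there is exactly one crossing block. Then either it contains at least two copies of $\tilde U_{l,i}$, or another block consists of three such copies. In both cases we gain a factor $\sup|b_l|\le Cl^{-1/2}$. So every term is $O(\varrho_{i,i'}(l'/l)^{1/2})$, and the sum over $i'$ is bounded.
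\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Put $\omega=M_n^*/M$. We may assume that $\omega$ is below a small constant, since otherwise the bound is trivial. In particular $M\ge2$, and $|v_I|^2\le M$ and $\rho_I\le M$ for all $I$.

List the intervals $I_k$ of all the sources which meet $[1,n]$. There are almost surely finitely many. With $u_k=M^{-1/2}v_{I_k}$, the whitened sample is
\[
Y=\Sigma^{-1/2}(X_1,\dots,X_n)^\top=\sum_kW_ku_k,\qquad|u_k|\le1 .
\]
We must compare its law with $\mathcal N(\Id)$. Divide the sources into two groups of sizes $M_1,M_2\ge M/3$, and write $Y=Y_1+Y_2$ accordingly. Let $\Gamma_a$ be the sum of the $u_ku_k^\top$ over group $a$. Each group will provide the smoothing needed to modify the other.

By \eqref{eq:doeblin}, we may write $W_k=\beta_k\eta_k+(1-\beta_k)W_k'$ with independent variables on the right. Here $\beta_k$ is Bernoulli with mean $\theta>0$, and $\eta_k$ has a compactly supported density as in Lemma \ref{lem:smooth}. Let $\Gamma_a^\beta\preceq\Gamma_a$ be the sum of the $\beta_ku_ku_k^\top$ over group $a$, and put $c_0=\theta/6$.

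\emph{Step 1: both groups are nondegenerate.} We show that
\begin{equation}\label{eq:nondeg}
\pr(\Gamma_a^\beta\succeq c_0\Id)\ge1-C\omega^2,\qquad a=1,2 .
\end{equation}
In both models, $\Gamma_a^\beta$ is a sum of independent matrices, each built from disjoint intervals. There is one for each source in the Taqqu-Levy model, and one for each source and birth date in Parke's model. Let $D_j$ be these matrices after centering. By Lemma \ref{lem:intervals},
\[
\sum_j\esp[D_j^2]\preceq CM^{-1}\mathcal R,\qquad\sum_j\esp\,\tr(D_j^4)\le CM^{-3}\sum_Iq_I\rho_I^4\le C\omega^2 .
\]
Expand the fourth power, and use $\tr(D_jD_kD_jD_k)\le\tr(D_j^2D_k^2)$. Using Fatou's lemma when the sum is infinite, we get
\[
\esp\,\tr\Big\{\Big(\sum_jD_j\Big)^4\Big\}\le\sum_j\esp\,\tr(D_j^4)+3\Big|\sum_j\esp[D_j^2]\Big|^2\le C\omega^2 .
\]
By \eqref{eq:isotropy}, $\esp\Gamma_a^\beta=\theta(M_a/M)\Id\succeq2c_0\Id$. Markov's inequality now gives \eqref{eq:nondeg}.

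\emph{Step 2: the shocks can be made Gaussian.} By Lemma \ref{lem:intervals},
\[
\esp\sum_k|u_k|^6=M^{-2}\sum_Iq_I|v_I|^6\le C\omega^2 .
\]
This bounds the diagonal terms in the next two sums. For the other terms we use \eqref{eq:product} and Lemma \ref{lem:intervals}(b), and obtain
\[
\esp\sum_{k,k'}|\langle u_k,u_{k'}\rangle|^3\le C(n/M+\omega^2),\qquad\esp\sum_{k,k'}\langle u_k,u_{k'}\rangle^4\le C\omega^2 .
\]
Fifth powers are bounded by fourth powers, since $|u_k|\le1$. For sums over either group we have $|\sum u_k^{\otimes j}|^2=\sum\langle u_k,u_{k'}\rangle^j$. So, for either group, the expectation of the bound in Lemma \ref{lem:replace} is at most $C\omega'$, where $\omega'=\omega+|\esp[W^3]|\sqrt{n/M}$.

Let $\tilde Y_a$ be $Y_a$ with its shocks replaced by independent standard normal variables, and let $h$ be a test function. Condition on all the intervals, and on the $\beta_k$ and $W_k'$ of the second group. If $\Gamma_2^\beta\succeq c_0\Id$, Lemma \ref{lem:smooth} applies to the conditional expectation of $h(x+Y_2)$. Lemma \ref{lem:replace} and \eqref{eq:nondeg} then give
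\[
|\esp h(Y_1+Y_2)-\esp h(\tilde Y_1+Y_2)|\le C\omega' .
\]
Next condition on the intervals only. If $\Gamma_1\succeq c_0\Id$, Lemma \ref{lem:smooth} applies to the conditional expectation of $h(\tilde Y_1+x)$. We can therefore replace $Y_2$ by $\tilde Y_2$ at the same cost. Thus the law of $Y$ is within $C\omega'$ of $\mathcal N(\Gamma_1+\Gamma_2)$.

It remains to show that $\tv(\mathcal N(\Gamma_1+\Gamma_2),\mathcal N(\Id))\le C\omega$. We first condition on $\Gamma_2$, which is $\succeq c_0\Id$ outside an event of probability $C\omega^2$, and replace $\Gamma_1$ by its mean $(M_1/M)\Id$. This mean is itself $\succeq c_0\Id$, so $\Gamma_2$ can then be replaced by its mean in the same way.

\emph{Step 3 in the case of Parke's process.} Apply Lemma \ref{lem:mixture}(a) to the independent matrices $M^{-1}V_{[s,s+T_s)}$ of the group. Their expected norms add up to at most $n$. The sum of their covariance operators is $\preceq M^{-1}\mathcal K$, so its norm is at most $C\omega$. The sum of their centered third moments is at most $8\esp\sum_k|u_k|^6\le C\omega^2$.

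\emph{Step 3 in the case of Taqqu-Levy's process.} Replace the matrices $M^{-1}A$ of the sources of the group by $M^{-1}\Id$, one source at a time, conditionally on all the other sources. Each replacement compares $\mathcal N(\Gamma+D/M)$ with $\mathcal N(\Gamma)$, where $\Gamma\succeq c_0\Id$ and $D$ is as in Lemma \ref{lem:renewal}. We have $|D/M|\le C\omega\le c_0/2$. By Lemmas \ref{lem:mixture}(b) and \ref{lem:renewal}, each replacement costs at most $CM_n^*/M^2$. There are $M$ replacements in all, so the total cost is at most $C\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:test}(i)]
All the bounds in this proof are uniform over the processes in Lemma \ref{lem:null}. The sum of $\min(l,n/l)^{-1/2}$ over powers of two is bounded. By Chebyshev's inequality, with probability at least $1-C/y^2$,
\[
|\bar H_{2,l}|\le y\tau_l\quad\text{and}\quad|\bar H_{4,l}-\kappa_l|\le y\tau_l\qquad\text{for all } l .
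\]
We work on this event, with $y$ fixed and $n$ large.

If $y\tau_l\le1/2$, then \eqref{eq:student} gives $|\hat\kappa_l-\kappa_l|\le Cy\tau_l$. Otherwise $(l/n)^{1/4}\ge\tau_l>1/(2y)$, so that $|\hat\kappa_l|\le k_l+3\le(2y)^4+3$. In both cases $|\hat\kappa_l-\kappa_l|\le C_y\tau_l$. Since $|\kappa_l|\le C|\kappa_1|/l$ and $\tau_1=n^{-1/2}\le\tau_l$, we get $S_n^{(1)}\le C_y$.

Define
\[
\Lambda=\sum_{l\le n^{1/6}}l^{-1/2}\bar H_{4,l} .
\]
For these scales $\tau_l=l^{3/4}n^{-1/2}$. By \eqref{eq:student}, the numerator of $S_n^{(2)}$ differs from $\Lambda$ by at most $C_y\sum l^{-1/2}\tau_l(1/l+\tau_l)\le C_yn^{-1/2}$. By Lemma \ref{lem:null}, $|\esp\Lambda|\le C|\kappa_1|$ and $\var(\Lambda)\le C(\log n)/n$. Hence $S_n^{(2)}=O_P(1)$.

Finally, $\sum_ie_i\tilde U_{1,i}^2$ has zero mean and variance at most $k_1^2\mathcal V_2(1,1)\le Cn$, while $\sum_i\tilde U_{1,i}^2\ge k_1/2$. Hence $S_n^{(3)}=O_P(1)$. Since $y$ is arbitrary, (i) follows.
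\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:test}(ii)]
By passing to subsequences, we may assume that either $Mz_n^4=o(\sqrt n)$ or $M\ge\sqrt n/(\log n)^4$. Case 1 below covers the first alternative, which always holds in Parke's model with $d>1/4$. Cases 2 to 4 assume the second.

\emph{Case 1: $Mz_n^4=o(\sqrt n)$.} Let $l$ be the smallest power of two above $\max(l_0,C_1z_n)$, where $C_1$ is a constant to be chosen. For $j\in\{1,l\}$ we have $\lambda_j^{-1}=O(\log n)$ and $\lambda_j^2j/n\le M^2l/n\to0$. Lemma \ref{lem:alternative} then gives
\[
\var(\bar H_{4,j})=o(\lambda_j^{-2}),\qquad\esp[\bar H_{2,j}^2]=o\big(\min(1,\lambda_j^{-1})\big).
\]
By \eqref{eq:student}, $\hat\kappa_j=\kappa_j+o_P(\lambda_j^{-1})$. Also $\tau_l=l^{3/4}n^{-1/2}=o(1/(Ml))$. With probability tending to one, we thus have $\hat\kappa_l\ge cl^{\alpha-1}/M$ and $|\hat\kappa_1|/l+\tau_l\le C/(Ml)$, where $c$ and $C$ do not depend on $C_1$. So $S_n^{(1)}\ge(c/C)l^\alpha>z_n$ if $C_1$ is large enough.

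\emph{Case 2: $d<1/4$.} Choose a power of two $l$ with $1\le\lambda_l<2$. Then $l\ge cM$, and
\[
l/n\le(M/M_n^*)^{1/(\alpha-1)}=o(z_n^{-4}).
\]
By Lemma \ref{lem:alternative} and \eqref{eq:student}, $\hat\kappa_l\ge c+o_P(1)$ and $\hat\kappa_1=o_P(1)$. Since $1/l+\tau_l=o(1/z_n)$, it follows that $S_n^{(1)}/z_n\to\infty$ in probability.

\emph{Case 3: $d=1/4$.} Here $\varepsilon=1/10$, and $\lambda_l=Ml^{-1/2}\ge1$ for $l\le n^{1/6}$. By Lemma \ref{lem:alternative},
\begin{equation}\label{eq:Lambda}
\esp\Lambda\asymp\frac{\log n}M,\qquad
\var(\Lambda)\le C\sum_{l'\le l\le n^{1/6}}\frac1{\sqrt{ll'}}\Big\{\frac{l'}n+\frac l{M^2}\Big(\frac ln\Big)^{1/10}\Big\}\le C\Big(\frac{\log n}n+\frac1{M^2}\Big).
\end{equation}
Since $M=o(\sqrt{n\log n})$, we get $\Lambda/\esp\Lambda\to1$ in probability. For the same scales, the lemma gives
\[
\esp[\bar H_{2,l}^2]\le C\lambda_l^{-1}n^{-1/12},\qquad\esp[\bar H_{4,l}^2]\le C\lambda_l^{-2}\log n .
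\]
So $\max_{l\le n^{1/6}}|\bar H_{2,l}|=o_P(1)$, and by \eqref{eq:student} the numerator of $S_n^{(2)}$ is $\Lambda+o_P((\log n)/M)$. Its denominator is $O_P(1/M+\sqrt{(\log n)/n})$. Thus $S_n^{(2)}$ is at least of the order of $\min(\log n,M_n^*/M)$ in probability, and $S_n^{(2)}/z_n\to\infty$.

\emph{Case 4: Taqqu-Levy's process with $d>1/4$.} Put $\Xi=\sum_ie_iU_{1,i}^2$. Each nonzero increment of a source is the difference of two consecutive shocks, and no such difference occurs twice. Given the intervals, the linear map from the shocks to $(U_{1,i})_i$ therefore has operator norm at most $2$. So $\Xi$ is a quadratic form in the shocks whose matrix $F$ satisfies $|F|\le4\sqrt n$. Its conditional mean is
\[
\Xi_0=\frac2M\sum_{a=1}^MN_a,
\]
where the $N_a$ are i.i.d. copies of $N=\sum_ie_iR_{2i}$. By the inequality of Whittle (1960), a quadratic form in i.i.d. centered variables with eight moments has fourth central moment at most $C|F|^4$. Hence
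\begin{equation}\label{eq:whittle}
\esp[(\Xi-\Xi_0)^4]\le Cn^2 .
\end{equation}
We have $\esp[N]=0$ and $|N|\le n$. By \eqref{eq:renewal}, the variance $s_k^2$ of $\sum_{i\le k}R_{2i}$ is asymptotic to $ck^{3-\alpha}$. With $k=\lfloor n/4\rfloor$, this gives
\begin{equation}\label{eq:varN}
\var(N)=4s_k^2-s_{2k}^2\asymp n^{3-\alpha}=nM_n^* .
\end{equation}
Since $\alpha<3/2$ and $M\ge\sqrt n/(\log n)^4$, we have $n^2=o(M\var(N))$. By Lindeberg's theorem, $\Xi_0$ is asymptotically normal, with standard deviation of order $(nM_n^*/M)^{1/2}$. By \eqref{eq:whittle}, the same holds for $\Xi$. As $\sum_iU_{1,i}^2=O_P(n)$, the statistic $S_n^{(3)}$ is at least of the order of $(M_n^*/M)^{1/2}$ in probability. Hence $S_n^{(3)}/z_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Write $P=P_{n,M}$ and $Q=Q_n$. If $M/M_n^\dagger\to\infty$, then $\tv(P,Q)\to0$ by Theorem \ref{theo:upper}, because $M_n^*\le n$. If $M=o(M_n^*)$, then $\tv(P,Q)\to1$ by Theorem \ref{theo:test}.

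Suppose that $\esp[W^3]\ne0$. Let $\bar H_3$ be the average of $H_3$ over the standardized second differences $X_t-2X_{t+1}+X_{t+2}$. For one source, the intervals containing only the first or only the last of the three times have weight $1$ and total mass $2/\mu$. Those containing exactly two of them have weight $-1$ and mass $2\pr(T>1)/\mu$. The middle singleton has weight $-2$ and mass $\pr(T=1)/\mu$. Therefore
\[
\esp[(\xi_t-2\xi_{t+1}+\xi_{t+2})^3]=-6\,\esp[W^3]\,\pr(T=1)/\mu\ne0,
\]
and $|\esp_P\bar H_3|\asymp M^{-1/2}$. The correlations of the second differences are summable, since $\gamma$ is monotone. The cumulant bounds in the proof of Lemma \ref{lem:alternative} apply to this fixed filter with $\psi=1$. A partition of six points with no singleton and no pair has at most two blocks. Hence $\var_P(\bar H_3)\le C(1/n+n^{-\varepsilon}/M)$. Under $Q$, the mean of $\bar H_3$ is zero and its variance is $O(1/n)$. By Chebyshev's inequality, $\tv(P,Q)\to1$ if $M=o(n)$.

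It remains to show that $\tv(P,Q)$ stays away from zero along any subsequence with $M\asymp M_n^\dagger$. For any statistic $Z$, the Cauchy-Schwarz inequality gives
\[
(\esp_PZ-\esp_QZ)^2\le2\,\tv(P,Q)\,\big(\esp_P[Z^2]+\esp_Q[Z^2]\big).
\]
So it is enough to find $Z$ with bounded second moments whose two means stay apart. If $\esp[W^3]\ne0$, take $Z=\sqrt n\,\bar H_3$. If $\esp[W^3]=0$, Lemmas \ref{lem:alternative} and \ref{lem:null} and the bounds \eqref{eq:Lambda} show that we may take
\begin{itemize}
\item $Z=\bar H_{4,l}$ with $n/4<l\le n/2$, if $d<1/4$;
\item $Z=(n/\log n)^{1/2}\Lambda$, if $d=1/4$;
\item $Z=\sqrt n\,\bar H_{4,l_0}$, in Parke's model with $d>1/4$.
\end{itemize}
In the Taqqu-Levy model with $d>1/4$, take $Z=\Xi^2/n$. Under $Q$, the variable $\Xi$ is a centered Gaussian quadratic form with variance $O(n)$, so $\esp_Q[\Xi^4]\le Cn^2$. Under $P$, \eqref{eq:whittle} and \eqref{eq:varN} give
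\[
\esp_P[\Xi^4]\le C\big\{n^2+M^{-2}\var(N)^2+M^{-3}n^2\var(N)\big\}\le Cn^2 .
\]
The difference $\esp_P[\Xi^2]-\esp_Q[\Xi^2]$ is a linear combination of fourth cumulants. It is therefore $1/M$ times its value for one source. For one source, $\esp[\Xi^2]\ge\esp[\Xi_0^2]=4\var(N)$. Hence
\[
\esp_P[\Xi^2]-\esp_Q[\Xi^2]\ge M^{-1}\{4\var(N)-Cn\}\ge cn,
\]
which completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22, 2442--2485.
\item Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} 72, 289--303.
\item Berkes, I., Horv\'ath, L., Kokoszka, P. and Shao, Q.-M. (2006). On discriminating between long-range dependence and changes in mean. \emph{Ann. Statist.} 34, 1140--1165.
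\item Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. \emph{Int. Math. Res. Not.} 2018, 588--606.
\item Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. \emph{Ann. Statist.} 40, 2389--2420.
\item Carpentier, A., Duval, C. and Mariucci, E. (2021). Total variation distance for discretely observed L\'evy processes: a Gaussian approximation of the small jumps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57, 901--939.
\item Davidson, J. and Sibbertsen, P. (2005). Generating schemes for long memory processes: regimes, aggregation and linearity. \emph{J. Econometrics} 128, 253--282.
\item Diebold, F. X. and Inoue, A. (2001). Long memory and regime switching. \emph{J. Econometrics} 105, 131--159.
\item Frenk, J. B. G. (1982). The behavior of the renewal sequence in case the tail of the waiting-time distribution is regularly varying with index $-1$. \emph{Adv. Appl. Probab.} 14, 870--884.
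\item Gaigalas, R. and Kaj, I. (2003). Convergence of scaled renewal processes and a packet arrival model. \emph{Bernoulli} 9, 671--703.
\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Hsieh, M., Hurvich, C. M. and Soulier, P. (2007). Asymptotics for duration-driven long range dependent processes. \emph{J. Econometrics} 141, 913--949. arXiv:0705.2701.
\item Hurvich, C. M., Deo, R. and Brodsky, J. (1998). The mean squared error of Geweke and Porter-Hudak's estimator of the memory parameter of a long-memory time series. \emph{J. Time Ser. Anal.} 19, 19--46.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Leipus, R., Pilipauskait\.e, V. and Surgailis, D. (2021). Aggregation of network traffic and anisotropic scaling of random fields. arXiv:2112.01893.
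\item Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37, 1778--1840.
\item Mikosch, T., Resnick, S., Rootz\'en, H. and Stegeman, A. (2002). Is network traffic approximated by stable L\'evy motion or fractional Brownian motion? \emph{Ann. Appl. Probab.} 12, 23--68.
\item Parke, W. R. (1999). What is fractional integration? \emph{Rev. Econom. Statist.} 81, 632--638.
\item Pipiras, V., Taqqu, M. S. and Levy, J. B. (2004). Slow, fast and arbitrary growth conditions for renewal-reward processes when both the renewals and the rewards are heavy-tailed. \emph{Bernoulli} 10, 121--163.
\item Qu, Z. (2011). A test against spurious long memory. \emph{J. Bus. Econom. Statist.} 29, 423--438.
\item Rogozin, B. A. (1973). An estimate of the remainder term in limit theorems of renewal theory. \emph{Theory Probab. Appl.} 18, 662--677.
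\item Taqqu, M. S. and Levy, J. B. (1986). Using renewal processes to generate long-range dependence and high variability. In \emph{Dependence in Probability and Statistics}, 73--89. Birkh\"auser.
\item Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. \emph{Theory Probab. Appl.} 5, 302--305.
\end{list}

\end{document}
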